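\documentclass[twocolumn,prl,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Landau-Level Bounds on the Josephson Plasma Resonance\\ in a Tilted Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Josephson plasma frequency $\omega_p$ of a pancake-vortex liquid in a tilted field is analyzed to leading order in the interlayer coupling, without a Gaussian approximation. Its angular dependence is exactly the overlap of a Landau-level density matrix with a displaced copy of itself. For independent layers, Koshelev's factor $f$ therefore cannot exceed 1, although values of 1.4--1.5 have been inferred for $\rm Bi_2Sr_2CaCu_2O_8$. We bound the weight of the lowest level from below by the in-plane Coulomb energy. This places $\omega_p$ between explicit limits with no adjustable shape parameter. The exact form of the cusp at field alignment is also derived.
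\end{abstract}
\maketitle

The superconducting bilayers of $\rm Bi_2Sr_2CaCu_2O_8$ (Bi 2212) are so weakly coupled that, in a magnetic field, the $c$-axis plasma mode lies in the microwave band \cite{Tsui,Matsuda}. Its frequency obeys $\omega_p^2=\omega_0^2\langle\cos\phi_{n,n+1}\rangle$, where $\omega_0$ is the value for phase-locked layers and $\phi_{n,n+1}$ is the gauge-invariant phase difference between neighbors \cite{bmt,Koshelev}. The normal field component $B_z$ introduces pancake vortices, which scramble this phase. The in-plane component $B_y$ winds it at a uniform rate. By varying the angle $\theta$ between the field and the layers, one probes the phase correlations of the vortex liquid.

Koshelev \cite{Koshelev} calculated the angular dependence by assuming a Gaussian correlation function with one parameter $f$, the number of pancakes in a correlated patch. Bayrakci {\em et al.} \cite{Bayrakci} fitted this form to data at 30 and 50 K, taking $f=gB_z^\alpha$, and obtained $f=1.5$ and 1.4 at 1 T. Their fits fail below $1^\circ$, where the data fall linearly to a finite value at $\theta=0$. Koshelev, Bulaevskii, and Maley \cite{KBM} added spin waves and computed the correlation function from simulated pair distributions, keeping only the second cumulant of the vortex phase. Neither approximation is controlled, because one pancake can shift a phase difference by as much as $\pi$. Here we dispense with both, and obtain exact statements in their place.

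We first recall the model \cite{Koshelev,Bayrakci}. Let $E_J$ be the Josephson energy per unit area, $s$ the layer spacing, $\beta=1/k_BT$, and $a^2=\phi_0/B_z$, with $\phi_0$ the flux quantum. At $E_J=0$ the layers are taken to be statistically independent, homogeneous, and isotropic (averages include the pinning disorder). To first order in $E_J$,
\begin{equation}
\langle\cos\phi_{n,n+1}\rangle=\frac{\beta E_J}{2}\int d^2r\,|S_1({\bf r})|^2e^{-iqx}
\equiv\frac{\beta E_Ja^2}{2}F(t).
\label{model}
\end{equation}
Here $q=2\pi sB_y/\phi_0$, and the tilt enters through
\begin{equation}
t=\frac{q^2a^2}{4\pi}=\frac{\pi s^2B_y^2}{\phi_0B_z}.
\end{equation}
The single-layer correlation function is $S_1({\bf r})=\langle\exp(i\int_0^{\bf r}{\bf v}\cdot d\boldsymbol\ell)\rangle$, taken along the straight segment. The flow is ${\bf v}=\nabla\varphi-(2\pi/\phi_0){\bf A}$, where $\varphi$ is the phase in the layer and $\bf A$ the vector potential. By definition $f=F(0)$, and the Gaussian assumption reads $F=fe^{-ft}$. All our results concern Eq.\,\ref{model}. In the derivations, lengths are measured in units of $a/\sqrt\pi$, so that the pancake density is $1/\pi$ and $t=q^2/4$.

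Our starting point is that the flux through a layer restricts $S_1$, whatever the vortices do. Let $u=e^{i\varphi}$. Consider all fields $\psi=\chi u$, where $\chi({\bf R})$ is a square-integrable function of the state of the layer as seen from the point $\bf R$. They form a Hilbert space with scalar product $(\psi_1,\psi_2)=\langle\psi_1^*\psi_2\rangle$, which is independent of $\bf R$. Homogeneity makes the parallel transport
\[
T_{\bf r}\psi({\bf R})=\psi({\bf R+r})\exp\left[-\frac{2\pi i}{\phi_0}\int_{\bf R}^{\bf R+r}{\bf A}\cdot d\boldsymbol\ell\right]
\]
a unitary operator, and $S_1({\bf r})=(u,T_{\bf r}u)$. Transport around a triangle multiplies $\psi$ by the Aharonov-Bohm phase of the enclosed flux. These are the Weyl relations for $T_{\bf r}=e^{i{\bf r}\cdot{\bf\Pi}}$, with ${\bf\Pi}=-i\nabla-(2\pi/\phi_0){\bf A}$ and $[\Pi_x,\Pi_y]=2i$.

By the Stone-von Neumann theorem, the space is a sum of copies of one harmonic oscillator, with lowering operator $\hat b=(\Pi_x+i\Pi_y)/2$. Its eigenstates $|N\rangle$ are the Landau levels of a Cooper pair. Tracing the unit vector $u$ over the copies leaves a density matrix $\rho$, with $S_1={\rm Tr}\,\rho T_{\bf r}$. Isotropy makes $\rho$ diagonal. Hence
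\begin{equation}
S_1(r)=\sum_{N\ge0}p_NL_N(r^2)e^{-r^2/2},
\label{expand}
\end{equation}
where $p_N\ge0$, $\sum_Np_N=1$, and $L_N$ is a Laguerre polynomial.

We now use the orthogonality relation \cite{Cahill}
\begin{equation}
\int\frac{d^2r}{\pi}\,({\rm Tr}\,XT_{\bf r})({\rm Tr}\,YT_{\bf r})^*={\rm Tr}\,XY^\dagger .
\label{Moyal}
\end{equation}
Multiplying $T_{\bf r}$ by $e^{-iqx}$ shifts $\hat b$ to $\hat b-q/2$. Thus $S_1e^{-iqx}={\rm Tr}\,D\rho D^\dagger T_{\bf r}$, where $D$ displaces the oscillator by $\sqrt t$. Equation \ref{model} becomes
\begin{equation}
F(t)={\rm Tr}\,\rho D\rho D^\dagger=\sum_{N,M}p_Np_Mw_{NM}(t),
\label{overlap}
\end{equation}
with $w_{NM}=|\langle N|D|M\rangle|^2$. These weights lie between 0 and 1. Each has unit integral over $t$, by Eq.\,\ref{Moyal}, and $w_{0M}=w_{M0}=t^Me^{-t}/M!$. Applying the Schwarz inequality to Eq.\,\ref{overlap}, we reach our first result,
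\begin{equation}
0\le F(t)\le f=\sum_Np_N^2\le1,\qquad\int_0^\infty F\,dt=1 .
\label{fbound}
\end{equation}
A correlated patch holds at most one pancake. No use has been made of equilibrium, the strength of pinning, or the form of the vortex interaction. The Gaussian $S_1=e^{-r^2/2f}$ corresponds to $p_N\propto[(1-f)/(1+f)]^N$, so for $f>1$ it assigns negative probability to the odd levels.

It is useful to compare Eq.\,\ref{overlap} with tunneling between two electron layers in a tilted field, where the same weights $w_{NM}$ appear \cite{HuMac1}. Landau levels are also the usual basis for Ginzburg-Landau fluctuations near the upper critical field \cite{HuMac2}. The pancake liquid lies far below that field, and nothing confines $u$ to one level. Nevertheless, we show next that the lowest level carries most of the weight.

In the London limit the energy density is $Jv^2/2$, with $J$ the in-plane stiffness. The phase separates into independent vortex and spin-wave parts. Until we return to the experiment, $u$, $\bf v$, $S_1$, $F$, and $p_N$ refer to the vortex part. The field ${\bf E}={\bf v}\times\hat{\bf z}$ obeys
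\begin{equation}
\nabla\cdot{\bf E}=2\pi\sum_j\delta({\bf R}-{\bf r}_j)-2,
\label{Gauss}
\end{equation}
as in a one-component plasma with charges at the pancake positions ${\bf r}_j$. We write the energy per pancake, in units of $2\pi J$, as
\begin{equation}
\tfrac14\langle v^2\rangle_\zeta=\tfrac12\ln(1/\zeta)-\tfrac38+\varepsilon+o(1),
\label{energy}
\end{equation}
where the subscript omits points within $\zeta\to0$ of a pancake. The constant $-3/8$ is the ion-disk lower bound \cite{Lieb}, and $\varepsilon$ is the excess above it.

The ion disk also suggests a trial function. Let $h(d)=\ln d+(1-d^2)/2$ for $d<1$, and $h=0$ otherwise. Let $d_j$ be the distance from $\bf R$ to pancake $j$, and $d$ the smallest $d_j$. We take $\psi=\chi u$ with $\chi=e^{h(d)}\le1$. Direct differentiation gives
\begin{equation}
|\hat b\psi|^2=\tfrac14\chi^2|{\bf E}-\nabla h(d)|^2 .
\label{bpsi}
\end{equation}
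For any function $\gamma$ that vanishes beyond $d=1$, we have
\begin{equation}
\langle\gamma(d)\rangle=\int\frac{d^2r}{\pi}\gamma(r)-\Big\langle{\sum_j}'\gamma(d_j)\Big\rangle,
\label{count}
\end{equation}
where the prime omits the nearest pancake.

To average Eq.\,\ref{bpsi}, put $h_\zeta=h(\max(d,\zeta))$, which equals $h(\zeta)$ at every pancake. Integration by parts with Eq.\,\ref{Gauss} gives $\langle{\bf E}\cdot\nabla h_\zeta\rangle=2\langle h_\zeta\rangle-2h(\zeta)$. Therefore
\[
\tfrac14\langle|{\bf E}-\nabla h|^2\rangle_\zeta=\tfrac14\langle v^2\rangle_\zeta+h(\zeta)+\langle\tfrac14|\nabla h_\zeta|^2-h_\zeta\rangle .
\]
We apply Eq.\,\ref{count} to the last average. As $\zeta\to0$, its two single-disk integrals are $\frac12\ln(1/\zeta)-\frac38$ and $\frac14$, while $h(\zeta)=\ln\zeta+\frac12+o(1)$. The logarithms and constants cancel against Eq.\,\ref{energy}, leaving
\begin{equation}
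\tfrac14\langle|{\bf E}-\nabla h|^2\rangle+\Big\langle{\sum_j}'\big[\tfrac14h'(d_j)^2-h(d_j)\big]\Big\rangle=\varepsilon .
\label{identity}
\end{equation}

The overlap of the disks is measured by $\Delta=\langle\sum_j'(1-e^{h(d_j)})\rangle\ge0$. Since $-h\ge1-e^h$ and $1-e^{2h}\le2(1-e^h)$, Eqs.\,\ref{bpsi}--\ref{identity} yield
\begin{gather}
(u,\psi)=I_1+\Delta,\qquad\|\psi\|^2\le I_2+2\Delta,\nonumber\\
\|\hat b\psi\|^2\le\varepsilon-\Delta .
\label{three}
\end{gather}
The constants are $I_1=\int_0^1dX\sqrt Xe^{(1-X)/2}=0.82137$ and $I_2=\int_0^1dX\,Xe^{1-X}=e-2$.

Now let $Q=1+\lambda\hat b^\dagger\hat b$, with $\lambda\ge1/2$. For real $c>0$, expanding $\|Q^{-1/2}u-cQ^{1/2}\psi\|^2\ge0$ and using Eq.\,\ref{three} gives
\[
\sum_N\frac{p_N}{1+\lambda N}\ge2cI_1-c^2(I_2+\lambda\varepsilon)+c\Delta[2-(2-\lambda)c].
\]
We choose $c=I_1/(I_2+\lambda\varepsilon)<1.15$. The term in $\Delta$ is then non-negative and may be dropped. The left side is at most $(1+\lambda p_0)/(1+\lambda)$. This proves our second result,
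\begin{equation}
p_0\ge P\equiv\frac1\lambda\left[\frac{(1+\lambda)I_1^2}{I_2+\lambda\varepsilon}-1\right],
\label{P}
\end{equation}
where a negative $P$ is replaced by 0. It holds in or out of equilibrium. With $\lambda=1$, it reads $P\simeq1.349/(0.718+\varepsilon)-1$.

The bound is nearly sharp at low energy. For a perfect triangular array, $\varepsilon=\varepsilon_\triangle\simeq6.2\times10^{-4}$ \cite{Khrapak}, and $\lambda=9$ gives $P=0.924$. In this case the lowest-level part of $u$ must be a multiple of Abrikosov's function $\psi_A$, whose phase is $u$. Hence $p_0=\langle|\psi_A|\rangle^2/\langle|\psi_A|^2\rangle$, which is known to be 0.9388 \cite{Hedenmalm}. From $p_0^2\le f\le p_0^2+(1-p_0)^2$ we obtain $0.881<f<0.886$. For comparison, the fitted numerical values of $f$ extrapolate at $T=0$ to 0.86 in the Monte Carlo study of Ref.\,\cite{Koshelev}, and to 1.0 in the cumulant approximation \cite{KBM}.

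In equilibrium, $\varepsilon$ can be bounded in turn. Let $\eta=k_BT/2\pi J<1$, and let the pinning energy of a pancake vary over a range $U_p$. We apply the Gibbs variational principle in a large periodic box. In the trial state, each pancake moves independently about one site of the triangular lattice, with weight $e^{-r^2/2\eta}$. It is confined to the inscribed disk of its cell, $r^2<\pi/2\sqrt3$.

These disks are disjoint, so the mean-value theorem gives the trial energy as $\varepsilon_\triangle+\langle r^2\rangle/2$. The trial free energy per pancake, in units of $k_BT$ and apart from pinning, is then at most $\varepsilon_\triangle/\eta-\ln[2\eta(1-e^{-0.45/\eta})]$. The true configurational entropy per pancake cannot exceed the ideal-gas value, which is 1 in these units. Consequently,
\begin{equation}
\varepsilon\le\varepsilon_\triangle+\eta\left\{1-\ln[2\eta(1-e^{-0.45/\eta})]\right\}+\frac{U_p}{2\pi J}.
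\label{Gibbs}
\end{equation}
The inequality survives the infinite-area limit, because Eq.\,\ref{identity} writes $\varepsilon$ as the mean of non-negative, lower semicontinuous local terms.

We can now bound the angular dependence. Separate the term $N=M=0$ of Eq.\,\ref{overlap} by writing $F=p_0^2e^{-t}+G(t)$. The remainder is non-negative and has integral $1-p_0^2$. Since $w_{0M}\le1/e$ for $M\ge1$, it obeys $G\le m$, where
\begin{align}
m&=\frac2e\,p_0(1-p_0)+(1-p_0)^2\nonumber\\
&=\frac1e\left[1-p_0^2+(e-1)(1-p_0)^2\right].
\label{m}
\end{align}

Spin waves multiply $|S_1|^2$ by $(r_0/r)^{2\eta}$, where $r_0\ll a,1/q$ is the core cutoff \cite{KBM}. With $X=r^2$, the function $F$ is then replaced by $(\pi r_0^2/a^2)^\eta F_\eta$, where
\begin{equation}
F_\eta(t)=\int_0^\infty dX\,X^{-\eta}S_1^2\,J_0(2\sqrt{Xt}).
\label{Feta}
\end{equation}
This is the convolution of $F$, in the $\bf q$ plane with measure $d^2q/4\pi$, with the positive kernel $K_\eta(t)=t^{\eta-1}\Gamma(1-\eta)/\Gamma(\eta)$. The convolution turns $e^{-t}$ into
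\begin{equation}
\Phi_\eta(t)=\Gamma(1-\eta)\,e^{-t}\,{}_1F_1(\eta;1;t).
\end{equation}
The convolution of $G$ is largest if $G=m$ on a disk centered at the singularity of the kernel. That disk has measure $(1-p_0^2)/m\le e$, so the result is at most $m\int_0^eK_\eta dt$. Hence, at every angle,
\begin{equation}
0\le F_\eta(t)-p_0^2\Phi_\eta(t)\le\Gamma(1-\eta)\,c_\eta m,
\label{additive}
\end{equation}
with $c_\eta=e^\eta/\Gamma(1+\eta)\ge1$.

For $t\le1$ we have $\Phi_\eta\ge\Gamma(1-\eta)/e$. Combining this with Eqs.\,\ref{P}, \ref{m}, and \ref{additive}, and writing $Z=F_\eta/\Phi_\eta$, we arrive at the main result:
\begin{gather}
\frac{\omega_p^2}{\omega_0^2}=\frac{\beta E_Ja^2}{2}\left(\frac{\pi r_0^2}{a^2}\right)^{\eta}\Phi_\eta(t)\,Z(t),\label{main}\\
Z(t)\ge P^2\qquad(\mbox{all }t),\nonumber\\
Z(t)\le c_\eta[1+(e-1)(1-P)^2]\qquad(t\le1).\nonumber
\end{gather}
The shape $\Phi_\eta$ is fixed by the stiffness and the temperature, and tends to $e^{-t}$ as $\eta\to0$. This accounts for the success of the Gaussian fits: their form is close to that of the lowest Landau level. With $s=15.8$ \AA, the range $t\le1$ extends from $\theta=90^\circ$ down to $1.1^\circ$ in a field of 5 T.

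For Bi 2212 at 30 to 50 K, a penetration depth of 0.20 to 0.25 $\mu$m gives $\eta\simeq0.02$ to 0.05. We take $\lambda=1$ and neglect pinning. At $\eta=0.02$, Eq.\,\ref{Gibbs} gives $\varepsilon\lesssim0.085$, and thus $0.46\le Z\le1.22$ for $t\le1$. The window narrows if one accepts the published fit to simulated plasma energies, $\varepsilon\simeq\varepsilon_\triangle+0.231\eta\ln(1+2.798/\eta)$ \cite{Khrapak}. We then find $0.67\le Z\le1.09$ at $\eta=0.02$, and $0.58\le Z\le1.19$ at $\eta=0.05$. The estimates of Ref.\,\cite{KBM} correspond to $Z(0)\simeq0.93$ and 0.84, inside these limits.

We turn to the experiment of Ref.\,\cite{Bayrakci}, recalling that Eq.\,\ref{fbound} applies to the full phase and to arbitrary pinning. The fitted values $(g,\alpha)=(1.52,0.25)$ and $(1.44,0.19)$ make $f$ exceed 1 above $B_z=0.19$ and 0.15 T, respectively. Beyond these fields, the fitted $f$ cannot be the correlated area of independent layers. Either the profile is not Gaussian, so that its width does not measure $f$, or neighboring layers are correlated.

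The alternatives can be tested without knowing $E_J$. At fixed $B_z$, independent layers require
\begin{equation}
\int_0^\infty\frac{\omega_p^2(t)}{\omega_p^2(0)}\,dt=\frac1f\ge1 .
\label{test}
\end{equation}
If the layers are independent, the inferred coupling must be revised, since $E_J\propto f^{-1/2}$ at given $\omega_p(0)$. The amplitude fitted at 30 K and 1 T then implies a critical current density of at least $4600\sqrt{1.52}\simeq5.7\times10^3$ A/cm$^2$, in place of 4600 A/cm$^2$.

Lastly, we treat the regime near alignment, $t\gg1$, which is governed by $S_1$ at short distance. Here we assume in addition that the pair distribution function of the pancakes is bounded. Write ${\bf v}=\sum_j{\bf v}_j+\tilde{\bf v}$, where ${\bf v}_j$ circulates about pancake $j$ with speed $h'(d_j)$. The remainder $\tilde{\bf v}$ is continuous and has finite mean square. Equation \ref{energy} states that $\langle v^2-\sum_jv_j^2\rangle=4\varepsilon$.

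Let $\Theta$ and $\Theta_j$ be the integrals of $\bf v$ and ${\bf v}_j$ along a segment of length $r$, and let $\Upsilon(\Theta)=2-2\cos\Theta$. Then $2-2S_1=\langle\Upsilon(\Theta)\rangle$. The inequality
\[
|\Upsilon(\Theta+\Theta')-\Upsilon(\Theta)-\Upsilon(\Theta')|\le2|\Theta\Theta'|
\]
bounds $r^{-2}[\Upsilon(\Theta)-\sum_j\Upsilon(\Theta_j)]$ by segment averages of $|\tilde{\bf v}|^2$ and of products of {\em distinct} flows. Each flow has only an integrable $1/d_j$ singularity, so these majorants converge in mean as $r\to0$. We may therefore expand the cosines in this difference. By isotropy, its average tends to $\frac12\langle v^2-\sum_jv_j^2\rangle=2\varepsilon$.

The single-pancake terms cannot be expanded, but they can be integrated. Take $r\ll L\ll1$. Within a distance $L$ of the segment, $\Theta_j$ is asymptotically the angle that the segment subtends at the pancake. In elliptic coordinates $(\tau,\nu)$ with foci at its ends,
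\[
\Upsilon=\frac{4\sin^2\nu}{\cosh^2\tau-\cos^2\nu},\qquad\Upsilon\,d^2r_j=r^2\sin^2\nu\,d\tau\,d\nu .
\]
The radius $L$ corresponds to $\tau=\ln(4L/r)$, so this region contributes $r^2\ln(4L/r)$ at density $1/\pi$. Beyond $L$, the expanded cosine contributes $r^2[\ln(1/L)-3/4]$. Adding the three parts, we find
\begin{equation}
1-S_1^2=r^2\left[\ln\frac4r-\frac34+2\varepsilon\right]+o(r^2).
\label{short}
\end{equation}
The cumulant approximation \cite{KBM} gives the same logarithm, but has 2 in place of the exact constant $\ln4$.

We insert Eq.\,\ref{short} in Eq.\,\ref{Feta}. The transform of $X^{\sigma-1}$ is $t^{-\sigma}\Gamma(\sigma)/\Gamma(1-\sigma)$, and the logarithm follows by differentiating with respect to $\sigma$. The leading term is $K_\eta$, for which $B_z$ drops out:
\begin{equation}
\frac{\omega_p^2(B_y,0)}{\omega_0^2}=\frac{2\pi\beta E_J}{q^2}\frac{\Gamma(1-\eta)}{\Gamma(\eta)}\left(\frac{qr_0}{2}\right)^{2\eta}.
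\label{parallel}
\end{equation}
This term comes from the spin-wave factor alone, and has the form $B_y^{-2(1-\eta)}$ found empirically in Ref.\,\cite{Bayrakci}. The next term is
\begin{align}
\frac{\omega_p^2(B_y,B_z)}{\omega_p^2(B_y,0)}&=1+\frac{(1-\eta)^2}{2t}\Big[\ln16t-\tfrac32+4\varepsilon\nonumber\\
&\quad-\Psi(2-\eta)-\Psi(\eta-1)\Big]+o(1/t),
\label{cusp}
\end{align}
where $\Psi$ is the digamma function.

Equation \ref{cusp} holds after averaging over any smooth window of fixed relative width in $t$. Such an average replaces $J_0$ in Eq.\,\ref{Feta} by a rapidly decreasing function of $Xt$. The remainder in Eq.\,\ref{short} then contributes $o(t^{\eta-2})$ by dominated convergence.

For small $\eta$, the bracket in Eq.\,\ref{cusp} is $1/\eta+\ln t+0.43+4\varepsilon+O(\eta)$. Since $1/t=\phi_0|\tan\theta|/\pi s^2|B_y|$, the plasma frequency rises from a finite minimum in a cusp, linear in $|\theta|$ apart from a weak logarithm. This is the shape observed below $1^\circ$. The relative slope of $\omega_p^2$ is approximately $\phi_0/(2\pi\eta s^2B_y)$, and the arrangement of the pancakes enters only through $\varepsilon$. (For ordered vortex lattices, the behavior near alignment was treated in Ref.\,\cite{Bula}.)

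Several limitations remain. Equation \ref{model} requires $\langle\cos\phi_{n,n+1}\rangle\ll1$ and omits the magnetic coupling between layers. Near alignment, additional modes \cite{Kakeya} and field-induced correlations \cite{Spathis} have been reported, and these lie outside the model. For $t>1$, our upper bound is only the additive one, Eq.\,\ref{additive}. Also, the thermal $\eta$ is smaller than the anomalous exponents measured in Ref.\,\cite{Bayrakci}, about 0.1 at alignment and 0.2 in a normal field. We do not explain the excess, though Eq.\,\ref{fbound} shows that the growth of $f$ must end.

In summary, the tilted-field plasma frequency of independent pancake layers is an overlap of Landau-level distributions. The factor $f$, previously fitted or estimated numerically, obeys $P^2\le f\le1$ for the vortex phase, with $P$ given explicitly by the Coulomb energy. The same two inequalities on the level weights bound the angular dependence, and the same energy fixes the cusp at alignment. A violation of Eq.\,\ref{test} would be direct evidence for correlations between layers.

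\end{document}
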